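\documentclass{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\hS}{\widehat S}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{What a Hint Is Worth under Binary Feedback:\\ Adaptive Bidding in Repeated First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidders in first-price auctions rely on machine-learned predictions, or hints, of the highest competing bid, yet many exchanges tell a bidder only whether she won. We determine how much a hint is worth under this binary feedback. Values, $d$-dimensional contexts, $N$ blackbox hints and competing bids are all adversarial. Let $\Lambda$ be the cumulative error of the best predictor among the hints and all linear functions of the context. We show that a single policy, which is not told $\Lambda$, has regret
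\[
O\big(H^{1/3}\Lambda^{2/3}+H\big),\qquad H=d\log T+\log(N+1),
\]
against the best linear bidding rule. We prove a lower bound of $\Omega(d^{1/3}\Lambda^{2/3})$, and show that adaptive policies must also pay the additive $d\log T$. The result applies to contextual pricing, where it gives the near-optimal rate over the whole range between logarithmic regret for exactly linear valuations and $T^{2/3}$ regret for arbitrary ones. It also gives near-optimal rates for single hints and for hint intervals, and extends to arbitrary finite classes of bidding rules at an unavoidable $\sqrt T$ cost. The main tool is an explicit rule that turns a blackbox forecast of the win rate into bids. Adversarial competing bids are then handled by minimax duality, and that step is not computationally efficient.
\end{abstract}

\section{Introduction}

Online display advertising is now sold largely through first-price auctions, in which the winner pays her own bid. A bidder must shade her bid below her value, and the right amount depends on the highest competing bid $m_t$, which she does not see in advance. In practice she relies on models that predict $m_t$, or the probability of winning, from the context of the auction \cite{PKZ20}. What she can learn from experience depends on the exchange. Some exchanges reveal $m_t$ after the auction, while many report only whether the bid won.

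The online learning literature has treated these feedback models in turn. For stochastic competing bids, the regret over $T$ auctions is $\widetilde\Theta(T^{2/3})$ under binary feedback \cite{BGM19} and $\widetilde\Theta(\sqrt T)$ when the winning bid is announced \cite{HZW20}. For adversarial competing bids that are revealed after each round, it is $\widetilde\Theta(\sqrt T)$ against Lipschitz bidding rules \cite{HZF20}. Zhang, Han, Zhou, Flores and Weissman \cite{ZHZ22} added hints to this last model. For a fixed value and total hint error $L$, they found the rate $\widetilde\Theta((LT)^{1/4})$ for single hints and a better rate for hints that come with an error bar. Their algorithms treat the hint as one more expert, and they need to see $m_t$ in order to score the experts. Predictions under binary feedback are considered in \cite{Pred25}, with emphasis on exact predictions.

Binary feedback changes the nature of the question. A bidder who wins does not learn how much she overpaid, so she cannot measure the error of her hint. She can test the hint only by bidding below it, and if the hint is right the test costs her the whole surplus. The two extremes are understood. If $m_t$ is exactly linear in the context, the regret is at most logarithmic in $T$ \cite{CLP20,LPS21}. If $m_t$ is arbitrary, the regret against linear rules is $\widetilde\Theta(d^{1/3}T^{2/3})$ \cite{KL03,XW22}. Real predictors fall in between: they are slightly wrong in most auctions and badly wrong in some, by an amount that nobody knows beforehand.

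We resolve this intermediate regime up to a logarithmic factor. The horizon in the worst-case rate can be replaced by the cumulative error $\Lambda$ of the best available predictor, at an additive cost of $d\log T$. This requires no assumption on the errors and no knowledge of $\Lambda$ (Theorem~\ref{thm:main}), and both terms are necessary (Theorem~\ref{thm:lower}). To our knowledge, this is the first guarantee for binary feedback that is sublinear in an unknown, adversarial prediction error and logarithmic when the error vanishes. We then find the rates for the two hint models of \cite{ZHZ22} (Theorem~\ref{thm:hints}) and for arbitrary finite classes of bidding rules (Theorem~\ref{thm:finite}). All upper bounds come from one reduction from bidding to win-rate forecasting (Theorem~\ref{thm:curve}).

\subsection{Additional Application: Contextual Posted Pricing}

Take the value to be $1$, and read $1-m_t$ as a buyer's valuation and one minus the bid as a posted price. The bidder becomes a seller who sees only whether a sale occurred, and linear prices become linear bids once a constant feature is added. Theorem~\ref{thm:main} then bounds the seller's regret against the best linear pricing rule for arbitrary valuations. For example, if some linear rule underprices every buyer by at most $\sigma$, the regret is $\widetilde O(d^{1/3}(\sigma T)^{2/3}+d)$, and $\sigma$ need not be known.

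Xu and Wang \cite{XW22} settled the worst case of this problem, which corresponds to $\Lambda=T$. The closest earlier interpolation is that of Cohen, Lobel and Paes Leme \cite{CLP20}. For independent sub-Gaussian noise of known scale, they combine the ellipsoid method with EXP4 and obtain a bound that moves from $\log T$ to $T^{2/3}$ as the scale grows. Another line of work assumes exact linearity outside a number of corrupted rounds \cite{KLPS23,GGPS25,KSCM26,CS26}. It compares with a seller who knows the valuations, so its bounds are necessarily at least linear in the corruption. We compare with the best linear rule, allow every round to be misspecified, and obtain regret of smaller order than the misspecification itself.

\section{Problem Formulation}\label{sec:form}

Fix a horizon $T\ge 8$ and any norm on $\R^d$, with unit ball $\Theta$. In round $t$ the bidder observes a private value $v_t\in[0,1]$, a context $x_t\in\R^d$ with $\sup_{\theta\in\Theta}|\ip{\theta}{x_t}|\le2$, and $N\ge0$ real-valued hints $h_t^1,\dots,h_t^N$. She bids $b_t\in[0,v_t]$ against the highest competing bid $m_t\in[0,1]$ and earns
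\[
r(b_t;v_t,m_t)=(v_t-b_t)\,\1\{b_t\ge m_t\}.
\]
She then observes only $\1\{b_t\ge m_t\}$. Values, contexts, hints and competing bids may be random and may depend on her earlier bids, but not on $b_t$.

The oracle bids $\ip{\theta}{x_t}$ for a fixed $\theta\in\Theta$. The context may include $v_t$, the hints, or features computed by another model. The regret of a policy $\pi$ is
\begin{equation}\label{eq:regret}
\Reg(\pi)=\sup_{\theta\in\Theta}\ \E\sum_{t=1}^T\Big[r(\ip{\theta}{x_t};v_t,m_t)\,\1\{m_t\le v_t\}-r(b_t;v_t,m_t)\Big].
\end{equation}
The indicator excuses the oracle from auctions in which no profit is possible, which only strengthens it. For a fixed sequence, \eqref{eq:regret} is the regret against the best $\theta$ in hindsight.

For a prediction $h$ of $m$, let $\bar h$ be $h$ clipped to $[0,v]$, and define its error as
\begin{equation}\label{eq:err}
\err(h;v,m)=\begin{cases}\bar h-m,&\bar h\ge m,\\ v-\bar h,&\bar h<m.\end{cases}
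\end{equation}
This is the overpayment if bidding the prediction wins, and the surplus it aimed for if it loses. It vanishes when $h=m$, and in general
\begin{equation}\label{eq:errbound}
\err(h;v,m)\le (h-m)_++\1\{h<m\}.
\end{equation}
The error of the best predictor is
\[
\Lambda=\min\Big\{\min_{i\le N}\E\sum_{t=1}^T\err(h^i_t;v_t,m_t),\ \ \inf_{\theta\in\Theta}\E\sum_{t=1}^T\err(\ip{\theta}{x_t};v_t,m_t)\Big\}\le T .
\]
The bidder does not know $\Lambda$ or the best predictor. Appendix~\ref{app:measure} explains why a lost auction is charged $v-\bar h$ rather than $(v-m)_+$. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

\section{Minimax Regret with Hints and Binary Feedback}\label{sec:results}

\subsection{Online Learning with Hints}

Contextual bandits admit regret bounds that scale with the error of a loss predictor \cite{WLA20} or with the loss of the best policy \cite{ABL18,FK21}. Neither kind gives what we need. As observed in \cite{ZHZ22}, an accurate prediction of $m_t$ does not predict rewards accurately, because the reward jumps at $m_t$. Small-loss bounds for $K$ actions carry an additive term of order $K$, and a grid of $K$ bids costs $T/K$, so they cannot go below $\sqrt T$. In fact Theorem~\ref{thm:finite} shows that an argument which merely counts the oracles must lose $\sqrt T$, even when one of them is perfect.

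\subsection{Regret Against Linear Oracles}

\begin{theorem}\label{thm:main}
Let $H=d\log T+\log(N+1)$. There is a policy $\pi$, depending only on $T$, $N$ and $\Theta$, such that against every adversary
\[
\Reg(\pi)\le C\big(H^{1/3}\Lambda^{2/3}+H\big).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Theta=[-1,1]^d$, $v_t\equiv1$ and $N=0$.
\begin{itemize}
\item[(a)] For every $\Lambda_0\in[d,T]$ and every policy $\pi$, some fixed sequence has $\Lambda\le\Lambda_0$ and $\Reg(\pi)\ge c\,d^{1/3}\Lambda_0^{2/3}$.
\item[(b)] Let $d\le T^{1/3}$ and $T\ge C$. If a policy has $\Reg(\pi)\le\Lambda+G$ on every fixed sequence, then $G\ge c\,d\log T$.
\end{itemize}
\end{theorem}

By (a), the leading term of Theorem~\ref{thm:main} is optimal within a factor $(\log T)^{1/3}$ when $N\le T^d$, even for a bidder who is told $\Lambda$. By (b), the additive term is optimal within a constant among policies that adapt to $\Lambda$. The $\log\log T$ rate of \cite{KL03,LPS21} thus depends on knowing that the model is exact.

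The best predictor and the best oracle in Theorem~\ref{thm:main} need not coincide. One accurate blackbox hint, hidden among $N$ useless ones, lowers the regret against every linear rule, and $N$ enters only through its logarithm.

\subsection{Regret Gap Between a Single Hint and a Hint Interval}

In the model of \cite{ZHZ22} there is one hint $h_t$, with an accuracy $\sigma_t\in[0,1]$ such that
\begin{equation}\label{eq:sigma}
\E\big[|h_t-m_t|^q\,\big|\,\sigma_t\big]\le\sigma_t^q,\qquad \E\sum_{t=1}^T\sigma_t\le L ,
\end{equation}
where $q\in[1,\infty)$. The bidder has a \emph{hint interval} if she sees $\sigma_t$, and a \emph{single hint} if she does not.

\begin{theorem}\label{thm:hints}
Let $L\in[1,T]$. Put $L'=T^{\frac1{q+1}}L^{\frac q{q+1}}$ for hint intervals and $L'=\sqrt{LT}$ for single hints. In either model there is a policy $\pi$, not depending on $L$, with
\[
\Reg(\pi)\le C\big((d\log T)^{1/3}(L')^{2/3}+d\log T\big).
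\]
Conversely, if $\Theta=[-1,1]^d$ and $L'\ge d$, every policy has regret at least $c\,d^{1/3}(L')^{2/3}$ on some instance satisfying \eqref{eq:sigma}.
\end{theorem}

For a fixed value and constant oracle bids, the full-information rate in \cite{ZHZ22} is $\widetilde\Theta(\sqrt{L'})$ in both models. Binary feedback therefore raises each rate to the power $4/3$, and the gap between the two kinds of hints survives.

\subsection{Arbitrary Oracles}

We next drop the linear structure and compete with the $N$ blackbox models themselves.

\begin{theorem}\label{thm:finite}
Let $N\ge1$ and $H=\log(NT)$, and let $\Lambda$ be the error of the best hint. There is a policy, depending only on $T$ and $N$, such that against every adversary
\[
\max_{i\le N}\ \E\sum_{t=1}^T\big[r(\bar h^i_t;v_t,m_t)-r(b_t;v_t,m_t)\big]\le C\big(H^{1/3}\Lambda^{2/3}+\sqrt{TH}\big).
\]
For $N=\lfloor\sqrt T\rfloor+1$, every policy has regret at least $\lfloor\sqrt T\rfloor/8$ on some fixed sequence with $\Lambda=0$.
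\end{theorem}

The lower bound is the apple-tasting obstruction \cite{HLL00}: any model may suddenly bid low and be right, and the bidder cannot afford to check them all. Linearity removes this obstruction in Theorem~\ref{thm:main}.

\section{Exploiting a Predicted Win-Rate Curve}\label{sec:curve}

We now describe the reduction behind all the upper bounds. It is easier to work with \emph{margins} than with bids. Put $y_t=v_t-m_t\in[-1,1]$. To play a margin $a>0$, the bidder bids $v_t-a$. If $a>v_t$, she bids $0$ and records a loss. In both cases she learns $\1\{a\le y_t\}$ and earns at least $a\1\{a\le y_t\}$. An oracle with margin $u=v_t-\ip{\theta}{x_t}$ earns $\rho(u,y_t)$ in \eqref{eq:regret}, and a prediction with margin $z=v_t-\bar h\in[0,1]$ has error $\ell(z,y_t)$, where
\[
\rho(u,y)=u\,\1\{u\le y,\ y\ge0\},\qquad \ell(z,y)=(y-z)_++z\,\1\{y<z\}.
\]

In this section the bidder receives two objects in each round. The first is an affine function $u_t:\Theta\to[-3,3]$, which gives the oracles' margins. The second is a \emph{predicted win-rate curve} $\hS_t:(0,\infty)\to[0,1]$, which is nonincreasing, left-continuous and zero beyond $1$. Let $\cF_t$ contain everything she has seen before drawing her margin $a_t\sim p_t$ with fresh randomness. The true curve is $S_t(a)=\bP(y_t\ge a\mid\cF_t)$. We measure the forecast by its squared Hellinger error on her own bids:
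\[
D_t=\Big(\sqrt{S_t}-\sqrt{\hS_t}\Big)^2+\Big(\sqrt{1-S_t}-\sqrt{1-\hS_t}\Big)^2,\qquad
\cD_t=\int D_t\,dp_t,\qquad \cE=\sum_{t=1}^T\cD_t .
\]
A forecaster trained on the win/loss labels with the logarithmic loss controls $\cE$, by a standard argument (see, e.g., \cite{FKQR21}).

\begin{lemma}\label{lem:logloss}
Let $P_t$ and $\widehat P_t$ be the probabilities that $S_t(a_t)$ and $\hS_t(a_t)$ assign to the observed bit. If $\sum_t\log(P_t/\widehat P_t)\le B$ almost surely, then $\bP(\cE>B+4\log T)\le T^{-2}$.
\end{lemma}

\subsection{Algorithm and Regret Bound}

Let $\tau=1/T$. Given a curve $\hS$ and a parameter $\delta\in(0,2^{-11}]$, let $a^*$ maximize $a\hS(a)$ over $(0,1]$, and define
\begin{equation}\label{eq:defs}
\begin{gathered}
R=\max\{\tau,\ a^*\hS(a^*)\},\qquad g(a)=R-a\hS(a),\\
a_+=\max\big(\{R\}\cup\{a\in[R,1]:\hS(a)\ge\delta R\}\big),\qquad \bar a=a_++\tau,\\
\lambda=\max\Big\{\tau,\ \max_{a\in[R,a_+]}(a-R)\hS(a)\Big\},\qquad I=\{a\in[R,a_+]:a-R\le16\lambda a/R\}.
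\end{gathered}
\end{equation}
The maxima exist because $\hS$ is upper semicontinuous. Here $R$ is the best predicted reward and $g(a)$ is the predicted cost of playing $a$. The quantity $\lambda$ is the reward that would remain if each win cost an additional $R$. It is small when the forecast is nearly deterministic, and it serves as an observable proxy for the prediction error.

\begin{algorithm}[h!]
\caption{Bidding from a Predicted Win-Rate Curve\label{alg}}
\textbf{Input:} Time horizon $T$; forecast accuracy $H\ge1$; parameter set $\Theta$.\\
\textbf{Initialization:} $A\leftarrow0$.\\
\For{$t=1,\dots,T$}{
Set $k_t\leftarrow\lfloor\log_8(1+A/H)\rfloor$ and $\delta\leftarrow2^{-11-k_t}$\;
If $t=1$ or $k_t>k_{t-1}$, reset $\mu$ to the uniform density on $\Theta$\;
Observe $u_t$ and $\hS_t$, and compute the quantities in \eqref{eq:defs}\;
Set $\zeta(\theta)\leftarrow u_t(\theta)-R$,\ \ $w\leftarrow\int|\zeta|\,d\mu$,\ \ $\kappa\leftarrow\delta w$,\ \ $\beta\leftarrow80\,\delta R$\;
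Play a margin $a_t$ drawn from the distribution $p_t$ with four parts:\\
\quad\emph{fine}: density $f(a)=\dfrac{\delta R}{64\,(g(a)+\delta\lambda)}$ on $I$;\\
\quad\emph{coarse}: density $\delta^2$ on $[R,a_+]$;\\
\quad\emph{probe}: mass $\kappa$ at $\bar a$;\\
\quad\emph{greedy}: the remaining mass at $a^*$\;
If the probe was drawn, multiply $\mu$ by $e^{\zeta/(16w)}$ after a win or by $e^{-\beta|\zeta|/(16w)}$ after a loss, and normalize\;
Update $A\leftarrow A+\lambda$\;
}
\end{algorithm}

\begin{theorem}\label{thm:curve}
Suppose that $\bP(\cE>H)\le T^{-2}$. Let $z_t\in[0,1]$ be any $\cF_t$-measurable margins, and put $\Lambda=\E\sum_t\ell(z_t,y_t)$.
\begin{itemize}
\item[(i)] If $H\ge d\log T$, then for every $\theta\in\Theta$, Algorithm~\ref{alg} satisfies
\[
\E\sum_{t=1}^T\big[\rho(u_t(\theta),y_t)-a_t\1\{a_t\le y_t\}\big]\le C\big(H^{1/3}\Lambda^{2/3}+H\big).
\]
\item[(ii)] If we discard $\mu$ and use $\kappa=\min\{1/4,\sqrt{H/T}\}$, the same bound holds with an extra $C\sqrt{TH}$ against any $\cF_t$-measurable margins in place of $u_t(\theta)$.
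\end{itemize}
\end{theorem}

In particular, (ii) competes with a bidder who knows every true curve $S_t$. The algorithm rests on three ideas.
\begin{itemize}
\item On $[R,a_+]$ it explores at a predicted cost of only $O(\delta\lambda)$ per round, yet any margin there that earns noticeably more than $R$ forces a forecast error. The fine part is a form of inverse gap weighting \cite{AL99,FR20,FK21}, confined to a window whose width scales with $\lambda$.
\item Margins beyond $a_+$ are predicted to lose, so testing them is expensive. The probe tests them at a rate proportional to the spread $w$ of a log-concave density over the oracles. A lost probe concentrates this density, which pays for the probe. A won probe moves mass toward oracles with large margins, in proportion to their gain. Log-concave updates were introduced to contextual search, for the symmetric loss, in \cite{PPS22}.
\item The proxy $\lambda$ can exceed a constant times the true prediction error only if the forecast errs on the bids actually played. Hence $\delta$ can be tuned from $\sum_t\lambda_t$, although $\Lambda$ is never observed.
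\end{itemize}

\subsection{Meta Algorithm for Adversarial Bids and Unknown $\Lambda$}

An adversary provides no true curve. We obtain one from the minimax theorem, as in \cite{BDKP15,FRSS22}. After discretization it suffices to answer a known mixed strategy of the adversary. We let the adversary also choose a label that names an oracle, a predictor and the order of magnitude of $\Lambda$. Given the label, the competing bids have a conditional win-rate curve. A mixture over the $e^{O(H)}$ labels forecasts this curve with $\cE=O(H)$, and Theorem~\ref{thm:curve} applies to each label separately. Including the magnitude of $\Lambda$ in the label makes the resulting policy adaptive. The policies in Theorems~\ref{thm:main}, \ref{thm:hints} and~\ref{thm:finite} are thus solutions of a finite but very large game.

\section{Conclusion}

Under binary feedback, the regret against linear bidding rules is $\widetilde\Theta(d^{1/3}\Lambda^{2/3}+d)$, where $\Lambda$ is the error of the best predictor, and one policy achieves this for all $\Lambda$ at once. Three questions remain. Algorithm~\ref{alg} is explicit, but we have no efficient policy for adversarial competing bids. A factor $(\log T)^{1/3}$ separates our leading terms. Finally, our oracle classes are linear or finite, and we have not determined the value of hints against the Lipschitz oracles of \cite{HZF20,ZHZ22} under binary feedback.

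\appendix

\section{Proof of Main Results in Section~\ref{sec:results}}

The upper bounds use Lemma~\ref{lem:logloss} and Theorem~\ref{thm:curve}, which are proved independently in Appendix~\ref{app:curve}.

\subsection{Proof of Regret Upper Bounds}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Discretization.}
Write $\lfloor\cdot\rfloor_\tau$ for rounding down to a multiple of $\tau$. Let $\Theta_0$ be a $\tau$-net of $\Theta$ with at most $(3T)^d$ points. Fix also a finite $\tau$-net of the set of contexts in the dual norm, and let $\tilde x_t$ be a net point within $\tau$ of $x_t$. Put
\[
\tilde y_t=\lfloor y_t\rfloor_\tau,\qquad \tilde u_t(\theta)=\lfloor v_t\rfloor_\tau-4\tau-\ip{\theta}{\tilde x_t}\in[-3,3].
\]
Let $\theta_0\in\Theta_0$ be within $\tau$ of $\theta$, and let $u=v_t-\ip{\theta}{x_t}$. Since $|\ip{\theta}{x_t}-\ip{\theta_0}{\tilde x_t}|\le3\tau$, we have $u-8\tau\le\tilde u_t(\theta_0)\le u-\tau$. It follows that
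\begin{equation}\label{eq:round1}
\rho(\tilde u_t(\theta_0),\tilde y_t)\ge\rho(u,y_t)-8\tau .
\end{equation}
Indeed, if $y_t<0$, both rewards vanish. If $y_t\ge0$ and $u\le y_t$, then $\tilde u_t(\theta_0)\le\tilde y_t$. If $u>y_t\ge0$, then $\rho(u,y_t)=0$ and $\tilde u_t(\theta_0)>-8\tau$.

Next form a list of $M=N+|\Theta_0|$ predictions: the hints, and $\ip{\theta_0}{x_t}+2\tau$ for $\theta_0\in\Theta_0$. If the $i$-th prediction is $h$, put $\tilde z_t(i)=\lfloor v_t-\bar h\rfloor_\tau$. For every hint or linear predictor, with margins $z_t$, some index $i$ has $z_t-5\tau\le\tilde z_t(i)\le z_t$ for all $t$. Then
\begin{equation}\label{eq:round2}
\ell(\tilde z_t(i),\tilde y_t)\le\ell(z_t,y_t)+5\tau .
\end{equation}
Indeed, if $z_t\le y_t$, then $\tilde z_t(i)\le\tilde y_t$ and the claim is immediate. Otherwise $\ell(z_t,y_t)=z_t$, while the left side equals either $\tilde z_t(i)\le z_t$ or $\tilde y_t-\tilde z_t(i)<z_t$.

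\paragraph{A finite game.}
In each round the bidder sees the signal $(\tilde u_t,\tilde z_t(1),\dots,\tilde z_t(M))$, which has finitely many possible values. She plays $a_t\in\{\tau,2\tau,\dots,1+\tau\}$ and observes $\1\{a_t\le\tilde y_t\}$. This bit equals $\1\{a_t\le y_t\}$, so any strategy for the game can be run in the auction.

A pure strategy of the adversary has two parts. One is a map $\chi$ from the bidder's past actions to the next signal and $\tilde y_t$. The other is a label
\[
\xi=(\theta_0,i,j)\in\Xi:=\Theta_0\times\{1,\dots,M\}\times\{0,\dots,\lceil\log_2T\rceil\}.
\]
Let $H'=\log|\Xi|+(d+4)\log T\le CH$, and let $C_1$ be the constant in Theorem~\ref{thm:curve}. The adversary's payoff is
\[
\Pi=\sum_{t=1}^T\big[\rho(\tilde u_t(\theta_0),\tilde y_t)-a_t\1\{a_t\le\tilde y_t\}\big]-C_1\Big(2^{-j}\sum_{t=1}^T\ell(\tilde z_t(i),\tilde y_t)+2\cdot4^jH'\Big).
\]

\paragraph{Answering a mixed strategy.}
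Fix a distribution of $(\chi,\xi)$. Given a label $\xi$ and an observed history that ends with the signal of round $t$, condition the law of $\chi$ on $\xi$ and on consistency with that history. Let $S_t^\xi(a)$ be the resulting probability that $\tilde y_t\ge a$, and put $S^\xi_t\equiv0$ if the conditioning event is null. The bidder's randomization depends only on what she has observed. Hence, conditionally on the label being $\xi$, the function $S^\xi_t$ is the true curve of Section~\ref{sec:curve}, whatever strategy she uses.

The bidder runs Algorithm~\ref{alg} with accuracy $H'$, the functions $\tilde u_t$, and the forecast
\[
\hS_t=\sum_{\xi\in\Xi}\omega_t(\xi)S_t^\xi,\qquad\omega_t(\xi)\propto\prod_{s<t}P_s^\xi .
\]
Here $P_s^\xi$ is the probability that $S_s^\xi(a_s)$ assigns to the observed bit. She rounds each margin \emph{up} to the grid before playing it. Since $\tilde y_t$ lies on the grid, this leaves the bit unchanged and does not lower her reward.

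By telescoping, $\prod_t\widehat P_t=|\Xi|^{-1}\sum_\xi\prod_tP_t^\xi$. Now condition on any label $\xi=(\theta_0,i,j)$ of positive probability. Lemma~\ref{lem:logloss} applies with $B=\log|\Xi|$, so $\bP(\cE>H'\mid\xi)\le T^{-2}$. Put $\Lambda_\xi=\E[\sum_t\ell(\tilde z_t(i),\tilde y_t)\mid\xi]$. By Theorem~\ref{thm:curve}(i), the conditional expectation of the first sum in $\Pi$ is at most
\[
C_1\big((4^jH')^{1/3}(2^{-j}\Lambda_\xi)^{2/3}+H'\big)\le C_1\big(2^{-j}\Lambda_\xi+2\cdot4^jH'\big).
\]
Thus $\E[\Pi\mid\xi]\le0$ for every such label, and so $\E\,\Pi\le0$.

\paragraph{Back to the auction.}
By von Neumann's minimax theorem, one mixed strategy of the bidder has $\E\,\Pi\le0$ against every pair $(\chi,\xi)$. Let $\pi$ run this strategy. Any adversary in the auction induces a distribution over maps $\chi$, by conditioning on its own randomness. Hence \eqref{eq:round1} and \eqref{eq:round2} give, for every $j$,
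\[
\Reg(\pi)\le8+C_1\big(2^{-j}(\Lambda+5)+2\cdot4^jH'\big).
\]
Choosing $j$ with $8^j\le1+\Lambda/H'<8^{j+1}$ proves the theorem. \qed

\subsubsection{Proof of Upper Bound in Theorem~\ref{thm:hints}}

We apply Theorem~\ref{thm:main} to the shifted hints of \cite{ZHZ22}. By \eqref{eq:errbound}, for $s\ge0$,
\[
\err(h_t+s;v_t,m_t)\le s+|h_t-m_t|+\1\{m_t-h_t>s\}.
\]
With hint intervals, use one hint with $s=\sigma_t^{q/(q+1)}$. By \eqref{eq:sigma} and Markov's inequality, its expected error given $\sigma_t$ is at most $3\sigma_t^{q/(q+1)}$. Jensen's inequality then gives $\Lambda\le3L'$. With single hints, use the $T$ hints with $s\in\{\tau,2\tau,\dots,1\}$. The choice $s=\lceil\sqrt{LT}\rceil/T$ gives $\Lambda\le sT+L+L/s\le4L'$. In both cases $H\le Cd\log T$. \qed

\subsubsection{Proof of Upper Bound in Theorem~\ref{thm:finite}}

Repeat the proof of Theorem~\ref{thm:main} with the signal $(\tilde z_t(1),\dots,\tilde z_t(N))$ and labels $(i',i,j)$, where $i'$ names the hint to compete with. Replace $\tilde u_t(\theta_0)$ by $\tilde z_t(i')$. In place of \eqref{eq:round1} we have $\rho(\tilde z_t(i'),\tilde y_t)\ge r(\bar h^{i'}_t;v_t,m_t)-\tau$. Take $H'=\log|\Xi|+4\log T\le CH$, subtract a further $C\sqrt{TH'}$ from $\Pi$, and use Theorem~\ref{thm:curve}(ii). This bounds the regret by $C(H^{1/3}\Lambda^{2/3}+H+\sqrt{TH})$. The middle term can be dropped, because $H\le\sqrt{TH}$ when $H\le T$ and the regret never exceeds $T$. \qed

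\subsection{Proof of Regret Lower Bounds}

Throughout, $v_t\equiv1$. For Theorems~\ref{thm:lower} and~\ref{thm:hints} we split time into $d$ blocks of $n=\lfloor T/d\rfloor$ rounds. In block $i$ the context is the $i$-th unit vector, so the oracle may choose any constant bid in each block. In leftover rounds the context, $m_t$, $h_t$ and $\sigma_t$ are all zero, so these rounds add no error and nonnegative regret.

\subsubsection{Proof of Theorem~\ref{thm:lower}(a) and Lower Bound in Theorem~\ref{thm:hints}}

We squeeze the equal-revenue construction of \cite{KL03} into a window of width $\varepsilon\in[d/(2T),1/2]$. Note that $n\varepsilon\ge1/4$. Let
\[
K=\lceil(n\varepsilon)^{1/3}\rceil+1,\qquad \alpha_k=\frac12+\frac{k\varepsilon}{2K}\quad(0\le k\le2K),\qquad\Delta=\frac{\varepsilon}{8K}.
\]
Let $Q_0$ be the law of $y$ on these points with $Q_0(y\ge\alpha_k)=1/(2\alpha_k)$. Every point has mass at least $\varepsilon/(4K)$, and no margin earns more than $1/2$ in expectation. For $K<k\le2K$, obtain $Q_k$ by moving mass $\Delta$ from $\alpha_{k-1}$ to $\alpha_k$. This changes the win probability only for margins in $J_k=(\alpha_{k-1},\alpha_k]$. Under $Q_k$ the margin $\alpha_k$ is optimal, and it beats every margin outside $J_k$ by at least $\Delta/2$.

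On $J_k$, the win probability under $Q_k$ is at least $1/2$. The loss probability is at least $Q_0(y<\alpha_K)\ge\varepsilon/2$. So one play in $J_k$ contributes at most $4\Delta^2/\varepsilon=\varepsilon/(16K^2)$ to the KL divergence from $Q_0$ to $Q_k$.

In each block, independently, draw $k$ uniformly and then draw $y_t$ i.i.d.\ from $Q_k$. Fix a block and let $n_k$ count its plays in $J_k$. Since $\sum_k\E_{Q_0}n_k\le n$, Pinsker's and Jensen's inequalities give
\[
\frac1K\sum_k\E_{Q_k}n_k\le\frac nK+n\sqrt{\frac{n\varepsilon}{32K^3}}\le0.7\,n .
\]
The expected regret in the block is therefore at least $0.15\,n\Delta\ge c(n\varepsilon)^{2/3}$. Summing over blocks, some choice of the indices $k$ gives regret at least $c\,d^{1/3}(\varepsilon T)^{2/3}$.

For Theorem~\ref{thm:lower}(a), take $\varepsilon=\Lambda_0/(2T)$. The oracle $\theta=(1/2,\dots,1/2)$ always wins and overpays by at most $\varepsilon$. Hence every realization has $\Lambda\le\Lambda_0$, and some realization attains the bound.

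For Theorem~\ref{thm:hints}, take $\varepsilon=L'/(2T)$ and $h_t=1/2-\varepsilon$. Under every $Q_k$ we have $|h_t-m_t|\le\varepsilon$ and $\bP(h_t\ne m_t)\le2\varepsilon$. For hint intervals, \eqref{eq:sigma} holds with $\sigma_t=L/T$, because $2\varepsilon^{q+1}\le(L/T)^q$. For single hints it holds with the hidden $\sigma_t=|h_t-m_t|$, because $2\varepsilon^2T\le L$. In both cases the bidder sees only constant hints, which reveal nothing about $k$. \qed

\subsubsection{Proof of Theorem~\ref{thm:lower}(b)}

Call a bid \emph{low} if it is below $1/2$. On the base sequence $m_t=1/2$ we have $\Lambda=0$, and each low bid costs $1/2$. So the expected number of low bids is at most $2G$.

Fix a block and an integer $s\ge G+1$ with $21s\le n$. Change $m_t$ to $1/4$ after the first $s$ rounds of that block. Consider the oracle that bids $1/4$ in this block and $1/2$ in the others. Its error is at most $s$. It trails the bidder by at most $s/2$ during those $s$ rounds, and it is optimal in every other round.

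Let $E$ be the event that no low bid is made in rounds $s+1,\dots,21s$ of the block. The two sequences give identical feedback until such a bid is made, so $E$ has the same probability under both. The assumed guarantee gives $5s\,\bP(E)-s/2\le s+G$, and hence $\bP(E)\le1/2$.

Taking $s=s_0,\,21s_0,\,21^2s_0,\dots$ with $s_0=\lceil G\rceil+1$ produces disjoint windows. Summing over windows and blocks, we get $2G\ge\frac d2\lfloor\log_{21}(n/s_0)\rfloor$. If $G\le\sqrt T$, then $n/s_0\ge cT^{1/6}$ and the claim follows. Otherwise $G>\sqrt T\ge c\,d\log T$. \qed

\subsubsection{Proof of Lower Bound in Theorem~\ref{thm:finite}}

Let $n=\lfloor\sqrt T\rfloor$ and take $n$ blocks of length $n$. For $i\le n$, hint $i$ equals $1/4$ on block $i$ and $1/2$ elsewhere. The last hint always equals $1/2$. Suppose the regret on the sequence $m_t\equiv1/2$ is at most $n/4$. Then the expected number of low bids is at most $n/2$, so some block $i$ contains no low bid with probability at least $1/2$. The same holds on the sequence $m_t=h_t^i$, where the regret is therefore at least $n/8$. Both sequences have $\Lambda=0$. \qed

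\subsection{The Choice of Error Measure}\label{app:measure}

One might hope to replace $\Lambda$ by the shortfall $\Lambda^\circ$ of the best oracle from $\E\sum_t(v_t-m_t)_+$. This is impossible. Let $v_t\equiv x_t\equiv1$ and $\Delta=T^{-1/2}$, with $T$ large. In the first instance $m_t$ is i.i.d.\ uniform on $\{0,1\}$, so $\Lambda^\circ=0$. In the second, mass $4\Delta$ is moved from $1$ to $\Delta$. There the bid $\Delta$ has shortfall $\sqrt T/2$, and it beats every smaller bid by at least $3\Delta$ per round.

Only bids of at least $\Delta$ distinguish the two instances. Each costs at least $\Delta/2$ in the first instance and contributes $O(\Delta^2)$ to the KL divergence. A policy with regret $o(\sqrt T)$ in the first instance thus makes $o(T)$ such bids, and the total divergence is $o(1)$. Its regret in the second instance is then at least $(3-o(1))\sqrt T$. So no policy guarantees even $\Lambda^\circ+o(\sqrt T)$.

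\section{Proof of Main Results in Section~\ref{sec:curve}}\label{app:curve}

\subsection{Proof of Lemma~\ref{lem:logloss}}

The Hellinger affinity of the two Bernoulli laws at a margin $a$ is $1-D_t(a)/2$. Hence
\[
\E\big[(\widehat P_t/P_t)^{1/2}\,\big|\,\cF_t\big]\le1-\cD_t/2\le e^{-\cD_t/2}.
\]
So $\prod_t(\widehat P_t/P_t)^{1/2}e^{\cD_t/2}$ has mean at most $1$. This product is at least $e^{(\cE-B)/2}$, and Markov's inequality finishes the proof. \qed

\subsection{Analysis of a Single Round}

We condition on $\cF_t$ and drop the index $t$. Write $\bar\rho(u)=\E\,\rho(u,y)$ and
\[
\bar\ell(z)=\E\,\ell(z,y)=\int_z^1S(a)\,da+z\,\bP(y<z).
\]

\paragraph{Preliminaries.}
The definitions \eqref{eq:defs} give $\tau\le\lambda\le R\le1$, $0\le g\le R$, $g(a^*)\le\tau$ and $\hS(\bar a)\le\delta R$. They also give $(a_+-R)\,\delta R\le\lambda$. The set $I$ is an interval that starts at $R$ and has length at most $16\lambda/R$. Consequently
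\begin{equation}\label{eq:cost}
\int_If\le\frac14,\qquad\int_Ifg\le\frac{\delta\lambda}4,\qquad\delta^2\int_R^{a_+}g\le\delta\lambda .
\end{equation}
Since $|\zeta|\le4$, we have $\kappa\le1/4$ in both versions of the algorithm, so $p$ is a probability distribution. Moreover
\begin{equation}\label{eq:D}
\cD\ge\int_IfD+\delta^2\int_R^{a_+}D+\kappa D(\bar a).
\end{equation}

We use three facts about the squared Hellinger distance $D$ between Bernoulli laws with means $s$ and $s'$:
\begin{align}
&s\le2s'+2D;\label{eq:H1}\\
&D\ge s/4\quad\text{if }s\ge4s';\label{eq:H2}\\
&(s-s')^2\le4s(1-s')D\quad\text{if }s\ge s'.\label{eq:H3}
\end{align}
The first two follow from $D\ge(\sqrt s-\sqrt{s'})^2$, and they also hold for $1-s$ and $1-s'$. For the third, write $s=\sin^2\varphi$ and $s'=\sin^2\varphi'$ with $0\le\varphi'\le\varphi\le\pi/2$. Then $D=2-2\cos(\varphi-\varphi')\ge\sin^2(\varphi-\varphi')$. Also $s-s'=\sin(\varphi-\varphi')\sin(\varphi+\varphi')$, and $\sin(\varphi+\varphi')\le2\sqrt{s(1-s')}$.

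\medskip
The first lemma shows that the bidder earns nearly $R$.

\begin{lemma}\label{lem:own}
We have $R-\int aS(a)\,dp(a)\le\kappa R+4\delta\lambda+2\tau+5\cD/\delta$.
\end{lemma}

\begin{proof}
The probe earns a nonnegative reward, so it contributes at most $\kappa R$. Let $a$ come from one of the other three parts. We claim that
\[
a^2\hS(a)(1-\hS(a))\le\lambda+g(a).
\]
For $a\in[R,a_+]$, the left side equals $a\hS(a)(a-R+g(a))\le(a-R)\hS(a)+g(a)$, which proves the claim. If $a^*\hS(a^*)=R$, then $a^*\in[R,a_+]$. Otherwise the left side at $a^*$ is less than $\tau\le\lambda$.

Let $\gamma=(\hS(a)-S(a))_+$. By \eqref{eq:H3}, $\gamma^2\le4D\,(\hS(1-\hS)+\gamma)$ at $a$, and so $\gamma\le2\sqrt{D\hS(1-\hS)}+4D$. Therefore
\[
R-aS(a)\le g(a)+a\gamma\le g(a)+\delta(\lambda+g(a))+(4+1/\delta)D(a).
\]
Integrate this over the three parts, using \eqref{eq:cost} and $g(a^*)\le\tau$.
\end{proof}

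The next lemma shows that no margin in the explored range earns much more than $R$. It leaves a surplus $\beta(u-R)$, which will pay for the update of $\mu$.

\begin{lemma}\label{lem:near}
For $u\in[R,\bar a)$, we have $uS(u)-R+\beta(u-R)\le C(\delta\lambda+\cD/\delta^2)+2\tau$.
\end{lemma}

\begin{proof}
Lowering $u\in(a_+,\bar a)$ to $a_+$ reduces the left side by at most $2\tau$. So assume $u\le a_+$.

\emph{A pointwise bound.} For $a\in[R,1]$ we claim that
\begin{equation}\label{eq:point}
(aS(a)-R)_+\le\delta\lambda+\frac{8R(a-R)}{g(a)+\delta\lambda}\,D(a).
\end{equation}
Let $\gamma=aS(a)-R$ and $g=g(a)$, and assume $\gamma>\delta\lambda$. Then $a(S-\hS)=\gamma+g$, $aS=R+\gamma$ and $a(1-\hS)=a-R+g$. By \eqref{eq:H3},
\[
4D(a)\ge\frac{\gamma+g}{a-R+g}\cdot\frac{\gamma+g}{R+\gamma}\ge\frac{\gamma}{a-R}\cdot\frac{\delta\lambda+g}{2R}.
\]
For the first factor we used $\gamma\le a-R$. The second factor is nondecreasing in $\gamma$ because $g\le R$, and we evaluated it at $\gamma=\delta\lambda\le R$. This proves \eqref{eq:point}.

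\emph{Case 1: $u\in I$.} Here $\beta(u-R)\le1280\,\delta\lambda$. Let $\eta=\delta\lambda/R\le1/2$. If $(1-\eta)u<R$, then $uS(u)-R\le u-R\le2\delta\lambda$. Otherwise the interval $J=[(1-\eta)u,u]$ lies in $I$ and has length $|J|=\delta\lambda u/R$. For $a\in J$, monotonicity gives $uS(u)\le aS(a)/(1-\eta)$. Also $R(a-R)\le16\lambda u$. Hence, by \eqref{eq:point},
\[
uS(u)-R\le2(aS(a)-R)_++2\delta\lambda\le4\delta\lambda+\frac{256\lambda u\,D(a)}{g(a)+\delta\lambda}=4\delta\lambda+\frac{2^{14}}{\delta^2}\,|J|\,f(a)D(a).
\]
Average over $a\in J$ and apply \eqref{eq:D}.

\emph{Case 2: $u\notin I$.} Here $u-R>16\lambda u/R$. If $S(u)<R/(2u)$, the left side of the lemma is at most $-R/2+\beta\le0$. Otherwise $S(u)\ge R/2\ge\beta$, and the left side is at most $2(u-R)S(u)$. For $a\in[(R+u)/2,u]$, the definition of $\lambda$ gives
\[
\hS(a)\le\frac{2\lambda}{u-R}\le\frac R{8u}\le\frac{S(u)}4\le\frac{S(a)}4 .
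\]
So $D(a)\ge S(u)/4$ on this interval, by \eqref{eq:H2}. By \eqref{eq:D}, $2(u-R)S(u)\le16\cD/\delta^2$.
\end{proof}

We now handle all oracles through a single concave function. Let $s=S(\bar a)$ be the true probability that the probe wins, and put
\[
\psi(u)=s(u-R)-(1-s)\beta|u-R| .
\]

\begin{lemma}\label{lem:all}
For $u\in[-3,3]$, we have $\bar\rho(u)-R\le\psi(u)+C(\delta\lambda+\cD/\delta^2)+2\tau$.
\end{lemma}

\begin{proof}
For $u\in[R,\bar a)$ we have $\bar\rho(u)=uS(u)$ and $\psi(u)\ge-\beta(u-R)$, so Lemma~\ref{lem:near} applies. For $0<u<R$ we have $\bar\rho(u)-R\le u-R\le\psi(u)$, since $\beta\le1$. For $u\ge\bar a$ we have $\bar\rho(u)=uS(u)\le su$, and for $u\le0$ we have $\bar\rho(u)=u\,\bP(y\ge0)\le su$. In these last two cases
\[
\bar\rho(u)-R\le s(u-R)-(1-s)R\le\psi(u),
\]
because $\beta|u-R|\le320\,\delta R\le R$.
\end{proof}

The update of $\mu$ pays both for $\psi$ and for the cost $\kappa R$ of the probe. Let $\mu'$ be the density after this round's update.

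\begin{lemma}\label{lem:mu}
For every $\theta\in\Theta$, the version of the algorithm with $\kappa=\delta w$ satisfies
\[
\psi(u(\theta))+\kappa R\le\frac{16}\delta\,\E\log\frac{\mu'(\theta)}{\mu(\theta)}+\frac{36\cD}\delta .
\]
\end{lemma}

\begin{proof}
Each update multiplies $\mu$ by the exponential of a continuous concave function. So $\mu$ is log-concave and positive on $\Theta$. If $w=0$, then $\zeta\equiv0$, $\kappa=0$ and $\mu'=\mu$, and there is nothing to prove. Assume $w>0$.

Borell's lemma \cite{Bor74} states the following. If $\nu$ is a log-concave probability measure and $B$ is a symmetric convex set with $\nu(B)=b>1/2$, then $1-\nu(rB)\le b\,((1-b)/b)^{(r+1)/2}$ for all $r\ge1$. The law of the affine function $\zeta$ under $\mu$ is log-concave. By Markov's inequality it gives mass at least $3/4$ to $[-4w,4w]$. It follows that $\mu(|\zeta|>rw)\le2e^{-r/8}$ for all $r\ge0$. Integrating this tail bound gives $\int e^{|\zeta|/(16w)}d\mu\le3$ and $\int\zeta^2d\mu\le256w^2$.

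Since $\beta\le1/16$, the normalizing constants after a win and after a loss satisfy
\[
Z_1\le3,\qquad Z_0\le1-\frac\beta{16}+\frac{\beta^2}2\le e^{-\beta/32}.
\]
The probe is drawn with probability $\delta w$ and wins with probability $s$. Hence
\[
\frac{16}\delta\,\E\log\frac{\mu'(\theta)}{\mu(\theta)}=\psi(u(\theta))-16w\big(s\log Z_1+(1-s)\log Z_0\big)\ge\psi(u(\theta))-w\Big(18s-\frac\beta2\Big).
\]
By \eqref{eq:H1}, $s\le2\delta R+2D(\bar a)$. With $\beta=80\,\delta R$ and \eqref{eq:D}, we obtain
\[
w\Big(18s-\frac\beta2\Big)\le-4\kappa R+\frac{36\kappa D(\bar a)}\delta\le-\kappa R+\frac{36\cD}\delta .\qedhere
\]
\end{proof}

The last lemma ties the observable $\lambda$ to the error of any prediction.

\begin{lemma}\label{lem:cert}
For every $z\in[0,1]$, we have $\lambda\le\tau+16\,\bar\ell(z)+C\cD/\delta^2$.
\end{lemma}

\begin{proof}
We may assume $\lambda>\tau$. Then $\lambda=(a'-R)\hS(a')$ for some $a'\in(R,a_+]$. Let $a''=(R+a')/2$, and note that $a''\ge R+\lambda/2$.

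If $z\le a''$, then \eqref{eq:H1} and \eqref{eq:D} give
\[
\bar\ell(z)\ge\int_{a''}^{a'}S\ge\int_{a''}^{a'}\Big(\frac{\hS}2-D\Big)\ge\frac\lambda4-\frac{\cD}{\delta^2}.
\]

Now let $z>a''$. We may assume $\bar\ell(z)<\lambda/16$. The interval $J=[R+\lambda/4,R+\lambda/2]$ lies in $I$. For $a\in J$,
\[
a(1-S(a))\le z(1-S(z))<\frac\lambda{16},\qquad a(1-\hS(a))=a-R+g(a)\ge\frac\lambda4+g(a).
\]
Apply \eqref{eq:H2} to the loss probabilities, and use $a\le3R/2$. This gives
\[
D(a)\ge\frac{1-\hS(a)}4\ge\frac{\delta\lambda+g(a)}{6R}.
\]
Thus $fD\ge\delta/384$ on $J$, and \eqref{eq:D} yields $\lambda\le1536\,\cD/\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}

\paragraph{Part (i).}
Fix $\theta^*\in\Theta$ and let $\Theta^*=(1-\tau)\theta^*+\tau\Theta\subseteq\Theta$. Let $\Phi(\mu)$ be the average of $\log\mu$ over $\Theta^*$. The uniform density has $\Phi=-\log\mathrm{vol}(\Theta)$. By Jensen's inequality, every density has
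\begin{equation}\label{eq:Phi}
\Phi(\mu)\le-\log\mathrm{vol}(\Theta^*)=-\log\mathrm{vol}(\Theta)+d\log T .
\end{equation}
The function $\psi$ is $1$-Lipschitz, and $|u_t(\theta)-u_t(\theta^*)|\le6\tau$ on $\Theta^*$. Average Lemma~\ref{lem:mu} over $\Theta^*$, and add Lemma~\ref{lem:own} and Lemma~\ref{lem:all} at $u=u_t(\theta^*)$. The terms $\kappa R$ cancel, and we get
\begin{equation}\label{eq:oneround}
\bar\rho_t(u_t(\theta^*))-\int aS_t(a)\,dp_t(a)\le C\Big(\delta_t\lambda_t+\frac{\cD_t}{\delta_t^2}+\tau\Big)+\frac{16}{\delta_t}\,\E\big[\Phi(\mu_t')-\Phi(\mu_t)\,\big|\,\cF_t\big].
\end{equation}
The increments of $\Phi$ are integrable. Indeed, a probe has probability $\delta w$ and changes $\log\mu$ by at most $1/(2w)$.

Let $k=k_T$, and call the set of rounds with $k_t=j$ epoch $j$. Since $\lambda_t\le1\le H$, the $\lambda_t$ in epoch $j$ sum to at most $8^{j+1}H$. Within an epoch $\delta_t$ is constant and $\mu$ starts uniform, so by \eqref{eq:Phi} the increments of $\Phi$ sum to at most $d\log T\le H$. Therefore, on every sample path,
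\[
\sum_t\delta_t\lambda_t\le C4^kH,\qquad\sum_t\frac{\cD_t}{\delta_t^2}\le C4^k\cE,\qquad\sum_t\frac{\Phi(\mu_t')-\Phi(\mu_t)}{\delta_t}\le C2^kH .
\]
Summing \eqref{eq:oneround} shows that the regret is at most $C\,\E[4^k(H+\cE)]$.

It remains to bound $k$. Let $V=\sum_t\bar\ell_t(z_t)$, so that $\E V=\Lambda$. By the definition of $k$ and Lemma~\ref{lem:cert},
\[
8^kH\le H+\sum_t\lambda_t\le2H+16V+C4^k\cE .
\]
On the event $\{\cE\le H\}$ this forces $8^k\le C(1+V/H)$. The complement has probability at most $T^{-2}$, and there we use the bounds $8^k\le1+T$ and $\cE\le2T$, which always hold. By Jensen's inequality,
\[
\E\big[4^k(H+\cE)\big]\le CH\,\E(1+V/H)^{2/3}+CH\le C\big(H^{1/3}\Lambda^{2/3}+H\big).
\]

\paragraph{Part (ii).}
Lemmas~\ref{lem:own}, \ref{lem:near} and~\ref{lem:cert} hold for any $\kappa\le1/4$. For $u<R$ we have $\bar\rho(u)\le R$, and Lemma~\ref{lem:near} covers $u\in[R,\bar a)$. For $u\ge\bar a$, the bound $y\le1$ together with \eqref{eq:H1} and \eqref{eq:D} gives
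\[
\bar\rho(u)\le S(\bar a)\le2\delta R+2D(\bar a)\le R+2\cD/\kappa .
\]
Hence \eqref{eq:oneround} holds for any $\cF_t$-measurable margin, with its last term replaced by $\kappa+2\cD_t/\kappa$. Since $\E\,\cE\le2H$, these terms contribute at most $\kappa T+4H/\kappa\le C(\sqrt{TH}+H)$ in total. The other terms are bounded as in part (i). \qed

\end{document}
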